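\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
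\newcommand{\Oo}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Qb}{\overline{\Q}}

\begin{document}

\title[Uniform bounds for K3 surfaces of unitary type]{Uniform bounds for K3 surfaces with a CM field of Hodge endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 surface over a number field $k$ whose Hodge endomorphisms form a CM field $E$. We do not assume that $X$ has complex multiplication. We show that $kE$ contains an explicit class field of $E$, so that only finitely many $E$ occur when $[k:\Q]$ is bounded. When the transcendental lattice has rank two over $E$, we bound, under explicit conditions, the Galois invariants of the Brauer group and of the discriminant group in terms of $k$ alone. No assumption is made on the height or on the reduction of $X$. As an application, we construct a non-isotrivial family of K3 surfaces over a rational curve whose Brauer groups, modulo constants, are bounded over every number field.
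\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two conjectures predict that the degree of a field of definition controls the discrete invariants of a K3 surface. Let $X$ range over the K3 surfaces defined over number fields $k$ of degree at most $d$.
\begin{enumerate}
\item Shafarevich \cite{Sha} conjectured that only finitely many lattices occur as $\NS(\Xb)$.
\item V\'arilly-Alvarado \cite{VA} conjectured that the order of $\Br(X)/\Br(k)$ is bounded once this lattice is fixed.
\end{enumerate}
Shafarevich proved (1) in Picard rank $20$. Orr and Skorobogatov \cite{OS} proved both statements for surfaces with complex multiplication. For maximal orders, Valloni \cite{V1,V2} made this quantitative by comparing fields of definition with explicit class fields.

Surfaces with complex multiplication have no moduli, and much less is known for surfaces that move. In a one-parameter family, Cadoret and Charles \cite{CC} bound the $p$-primary part of the Brauer group for each fixed prime $p$; see also \cite{VAV}. To control all primes at once is a problem of the same nature as Serre's uniformity question and the Frey--Mazur conjecture. We refer to \cite{OSZ} for the relations with the uniformity conjectures for Abelian varieties.

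In this paper we obtain bounds valid for all primes at once, for surfaces that vary in families.

\subsubsection{K3 surfaces of unitary type}
Let $X/\C$ be an algebraic K3 surface with transcendental lattice $T(X)$. By Zarhin \cite{Za}, the algebra $E=\End_{\mathrm{Hdg}}(T(X)_\Q)$ is a totally real field or a CM field. Its action on the holomorphic two-forms embeds it into $\C$.

\begin{defi}
We say that $X$ is of \emph{unitary type} if $E$ is a CM field. Its \emph{rank} is $m=\dim_E T(X)_\Q$.
\end{defi}

In this case the intersection form is $\tr_{E/\Q}\circ h$ for a unique Hermitian form $h$. We call $X$ \emph{anisotropic} if $h$ is anisotropic. This is automatic when $[E:\Q]>2$, because $h$ is then definite at some real place. Surfaces of unitary type and rank $m$ form families of dimension $m-1$, and complex multiplication is the case $m=1$.

\subsection{Our results}
Let $F\subset E$ be the maximal totally real subfield, let $n=[F:\Q]$, and let $t$ be the number of finite primes of $F$ that ramify in $E$. We write $F_{\Oo_E}(E)$ for Valloni's K3 class field of trivial modulus, which is recalled in Section \ref{sec:prelim}. Our first result holds in every rank and for every order of integral endomorphisms.

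\begin{thm}\label{thm:fields}
Let $X$ be a K3 surface of unitary type over a number field $k\subset\C$. Then $F_{\Oo_E}(E)\subset kE$, and
\[
[k:\Q]\ \ge\ \frac{1}{2^{t+n-1}}\cdot\frac{h_E}{h_F}.
\]
For every $\varepsilon>0$ one has $|d_E|\le c(\varepsilon)[k:\Q]^{4+\varepsilon}$. In particular, only finitely many CM fields are Hodge endomorphism fields of K3 surfaces defined over number fields of bounded degree.
\end{thm}

\begin{cor}\label{cor:Q}
If a K3 surface of unitary type is defined over $\Q$, then complex conjugation acts trivially on $\Cl(E)$. If moreover $E$ is imaginary quadratic, then $\Cl(E)$ is killed by $2$.
\end{cor}

The last condition is the one that governs surfaces of Picard rank $20$ over $\Q$, see \cite{ES}. The corollary shows that it is necessary in every Picard rank.

We then turn to rank two. Here the Picard rank is $22-2[E:\Q]$, which is one of $2,6,10,14,18$.

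\begin{defi}
A prime number $\ell$ is \emph{rigidifying} for $E$ if $\ord_\ell(d_E)$ is odd and $\ell$ does not divide the number of roots of unity in $E$.
\end{defi}

For example, every imaginary quadratic field other than $\Q(i)$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$ has a rigidifying prime. Let $D_X=\NS(\Xb)^\vee/\NS(\Xb)$ be the discriminant group. The following is our main theorem.

\begin{thm}\label{thm:main}
For every $d\ge1$ there is a constant $c=c(d)$ with the following property. Let $X$ be an anisotropic K3 surface of unitary type and rank two over a number field $k$ of degree at most $d$. Assume that $E$ has a rigidifying prime $\ell$ such that $G_k$ acts trivially on the $\ell$-primary part of $D_X$. Then
\[
\max\big(|\Br(\Xb)^{G_k}|,\ |D_X^{G_k}|\big)\ \le\ c\,|d_k|^{c}.
\]
Under the generalized Riemann hypothesis, the right hand side can be replaced by $c\,(\log 2|d_k|)^{40}$.
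\end{thm}

The condition on the Galois action is empty if $\ell\nmid\disc\NS(\Xb)$. It also holds if $G_k$ acts trivially on $\NS(\Xb)$, which is the property that singles out the canonical models of \cite{V2}. We obtain the following cases of (1) and (2) over a fixed field.

\begin{cor}\label{cor:main}
Fix a number field $k$. Let $X$ range over the anisotropic K3 surfaces of unitary type and rank two over $k$ whose field $E$ has a rigidifying prime.
\begin{enumerate}
\item Those $X$ for which $G_k$ acts trivially on $\NS(\Xb)$ have only finitely many N\'eron--Severi lattices.
\item The order of $\Br(X)/\Br(k)$ is bounded on the surfaces in \textup{(1)}. It is also bounded on all $X$ for which some rigidifying prime does not divide $\disc\NS(\Xb)$.
\end{enumerate}
\end{cor}

The second statement does not follow from a finiteness theorem for rational points, since it applies to infinite families.

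\begin{thm}\label{thm:family}
There are a number field $k_0$, a dense open subset $U\subset\mathbb{P}^1_{k_0}$ and a non-isotrivial family of K3 surfaces $\mathcal X\to U$, of generic geometric Picard rank $18$, such that
\[
\sup_{u\in U(k)}|\Br(\mathcal X_u)/\Br(k)|<\infty
\]
for every number field $k\supset k_0$.
\end{thm}

\begin{rmk}
We do not prove (1) or (2) in full, even in rank two. The bound in Theorem \ref{thm:main} depends on the discriminant of $k$, whereas the conjectures allow only its degree. We also say nothing about totally real endomorphism fields.
\end{rmk}

\subsubsection{The method}
The determinant of $T(X)_\Q$ over $E$ is the rational transcendental Hodge structure of a K3 surface with complex multiplication. Theorem \ref{thm:fields} follows by applying the reciprocity law used in \cite{V1,V2} to this determinant. The same principle underlies Deligne's description of the connected components of Shimura varieties.

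For Theorem \ref{thm:main} we show that a large group of Galois invariants forces good reduction. We use the half twist of van Geemen \cite{vG} to replace $X$ by an Abelian variety. Inertia then acts through a finite group, and a nontrivial element of this group fixes either an $E$-line or no nonzero vector. The rigidifying prime excludes the first possibility. The Galois invariants exclude the second, with the help of a theorem of Raynaud. Once the ramification is under control, a lemma of Faltings \cite{Fa} and the effective Chebotarev theorem give the bound. This last step follows the model of Serre \cite[\S8]{Se}.

\subsubsection{Notation and conventions}
\begin{itemize}
\item Fields of definition are subfields of $\C$. For a number field $k$ we write $G_k$, $d_k$ and $h_k$ for its absolute Galois group, discriminant and class number.
\item We put $T=T(X_\C)\subset \mathrm H^2_B(X_\C,\Z(1))$ and $V=T_\Q$. For a prime $p$ we put $T_p=T\otimes\Z_p$, $V_p=V\otimes\Q_p$ and $E_p=E\otimes\Q_p$.
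\item We denote by $\sigma\colon E\hookrightarrow\C$ the action on $V^{1,-1}$, and by $\mu(E)$ the roots of unity in $E$. We denote by $U_E$ the torus $x\overline x=1$.
\item $\Br(X)/\Br(k)$ is the quotient of $\Br(X)$ by the image of $\Br(k)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Absolute Hodge classes}
Every Hodge class on a product of Abelian varieties and K3 surfaces is absolute Hodge \cite[Theorem 2.11]{De}, \cite{An2}. For varieties over a number field $k$, such classes are defined over $\Qb$. The group $G_k$ acts on them through a finite quotient, compatibly with the \'etale and de Rham realizations \cite[Proposition 2.9]{De}.

In particular $G_k$ acts on $E$. Looking at the line $\mathrm H^0(X,\Omega^2)\otimes_k\Qb$, we see that $\sigma(\tau\cdot e)=\tau(\sigma(e))$ for $\tau\in G_k$ and $e\in E$. Hence $G_{kE}$ acts $E$-linearly on $V\otimes\A_f$.

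If $X$ is of unitary type, the Mumford--Tate group of $V$ is $\Res_{F/\Q}\mathrm U(V,h)$ by \cite{Za}. By the theorem of Tankeev and Andr\'e \cite{An1}, its base change to $\Q_p$ is the identity component of the Zariski closure of the image of $G_k$ in $\mathrm{GL}(V_p)$. This group contains $-1$. Therefore, for every finite extension $L/k$ and every $p$,
\begin{equation}\label{eq:nonzero}
\text{the function }\tau\mapsto\det(\tau-1\mid V_p)\text{ is not identically zero on }G_L.
\end{equation}

\subsubsection{Galois invariants}
The unimodularity of $\mathrm H^2$ and the Kummer sequence give isomorphisms of $G_k$-modules
\[
D_X[p^\infty]\cong T_p^\vee/T_p,\qquad \Br(\Xb)[p^\infty]\cong V_p/T_p^\vee .
\]
The group $\Br(\Xb)^{G_k}$ is finite by \cite{SZ}.

\begin{lemma}\label{lem:divides}
Let $N$ be the order of $\Br(\Xb)^{G_k}$ or of $D_X^{G_k}$, and let $p$ be a prime.
\begin{enumerate}
\item For every $\tau\in G_k$, the integer $N$ divides $\det(\tau-1\mid V_p)$ in $\Z_p$.
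\item If $p\mid N$, then the reduction modulo $p$ of every $G_k$-stable lattice in $V_p$ has a trivial Jordan--H\"older factor.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p$-part of the group in question is $M'/M$, where $M\subset M'$ are stable lattices in $V_p$ and $G_k$ acts trivially on the quotient. Thus $(\tau-1)M'\subset M$, which gives (1). If $M\ne M'$, then $M'/pM'$ has a nonzero quotient with trivial action. The Brauer--Nesbitt theorem gives (2).
\end{proof}

\subsubsection{Complex multiplication and K3 class fields}
Let $Y/\C$ be a K3 surface with complex multiplication by $E\subset\C$. We use the main theorem of complex multiplication in the following form, with the conventions of \cite{Ri,V2}. Let $\tau\in\Aut(\C/E)$ and let $s\in\A_{E,f}^\times$ satisfy $\art_E(s)=\tau|_{E^{\mathrm{ab}}}$. Then there is a Hodge isometry $\eta\colon T(Y)_\Q\to T(Y^\tau)_\Q$ such that, on $T(Y)\otimes\A_f$,
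\begin{equation}\label{eq:MTCM}
\tau^*=\eta\circ\frac{s}{\overline s}.
\end{equation}

For an ideal $I\subset\Oo_E$, the K3 class field $F_I(E)$ of \cite{V1} is the finite Abelian extension of $E$ with norm group
\[
S_I=\Big\{s\in\A_{E,f}^\times:\ u\frac{s}{\overline s}\in\widehat{\Oo}_E^\times\text{ and }u\frac{s}{\overline s}\equiv1\bmod I\text{ for some }u\in U_E(\Q)\Big\}.
\]

\section{The determinant and the field of endomorphisms}
Let $X/k$ be of unitary type and of any rank $m$, and put $K=kE$. The determinant over $E$ of the Galois action is a continuous character
\[
\delta\colon G_K\longrightarrow U_E(\A_f).
\]
Its image is compact, so it lies in $\widehat\Oo_E^\times$.

\begin{prop}\label{prop:reciprocity}
Let $\tau\in\Aut(\C/K)$ and let $s\in\A_{E,f}^\times$ satisfy $\art_E(s)=\tau|_{E^{\mathrm{ab}}}$. Then $\delta(\tau)=us/\overline s$ for some $u\in U_E(\Q)$. Consequently, if $\delta\equiv1\bmod I$, then $F_I(E)\subset K$.
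\end{prop}

\begin{proof}
Put $W=\bigwedge_E^mV$. It is the image of a Hodge projector on $V^{\otimes m}$ that is fixed by $G_K$, and $G_K$ acts on $W\otimes\A_f$ by $\delta$.

The $\sigma$-eigenspace of $V_\C$ is the sum of $V^{1,-1}$ and a space of type $(0,0)$. The eigenspaces for embeddings other than $\sigma$ and $\overline\sigma$ have type $(0,0)$. Hence $W$ is an $E$-line of type $(1,-1)$ at $\sigma$, of type $(-1,1)$ at $\overline\sigma$, and of type $(0,0)$ elsewhere.

Since $[E:\Q]\le20$, there is a K3 surface $Y/\C$ with complex multiplication by $E$ \cite[Theorem 3]{Ta}. After conjugating $Y$ by an automorphism of $\C$, we can assume that $E$ acts on its two-forms through $\sigma$. Any $E$-linear isomorphism $f\colon W\to T(Y)_\Q$ is then a morphism of Hodge structures.

The morphism $f$ is absolute Hodge. Therefore $f^\tau=\tau^*\circ f\circ\delta(\tau)^{-1}$ is an isomorphism of rational Hodge structures $W\to T(Y^\tau)_\Q$. By \eqref{eq:MTCM},
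\[
\delta(\tau)=\big((f^\tau)^{-1}\circ\eta\circ f\big)\circ\frac{s}{\overline s}.
\]
The first factor is a Hodge endomorphism of $W\cong T(Y)_\Q$, so it is an element $u\in E$. From $\delta\overline\delta=1$ we get $u\overline u=1$.

If $\delta\equiv1\bmod I$, this shows that $s\in S_I$. So every $\tau\in\Aut(\C/K)$ fixes $F_I(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields} and Corollary \ref{cor:Q}]
The proposition with $I=\Oo_E$ gives $F_{\Oo_E}(E)\subset kE$. Consider the homomorphism $\A_{E,f}^\times\to\Cl(E)$ that sends $s$ to the ideal class of $s/\overline s$. It is trivial on $S_{\Oo_E}$. Its image has order $h_E/|\Cl(E)^G|$, where $G=\Gal(E/F)$. Hence
\begin{equation}\label{eq:degree}
[k:\Q]\ge[kE:E]\ge[F_{\Oo_E}(E):E]\ge\frac{h_E}{|\Cl(E)^G|}.
\end{equation}
Chevalley's ambiguous class number formula reads
\[
|\Cl(E)^G|=\frac{2^{t+n-1}h_F}{[\Oo_F^\times:\Oo_F^\times\cap\Nm_{E/F}(E^\times)]},
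\]
and this gives the first inequality of the theorem.

The degree of $E$ is bounded. So the relative class number formula and the Brauer--Siegel theorem give
\[
h_E/h_F\gg_\varepsilon(|d_E|/d_F)^{1/2}|d_E|^{-\varepsilon}\ge|d_E|^{1/4-\varepsilon},
\]
where we used $d_F^2\le|d_E|$. Moreover $2^t\ll_\varepsilon|d_E|^\varepsilon$. This proves the bound on $|d_E|$, and the finiteness follows from Hermite's theorem.

If $k=\Q$, then \eqref{eq:degree} gives $\Cl(E)^G=\Cl(E)$. For an imaginary quadratic field, conjugation acts on $\Cl(E)$ by inversion.
\end{proof}

\section{Good reduction in rank two}\label{sec:reduction}
In this section $X/k$ and $\ell$ satisfy the hypotheses of Theorem \ref{thm:main}. We let $N$ be the order of $\Br(\Xb)^{G_k}$ or of $D_X^{G_k}$.

By Theorem \ref{thm:fields}, the pair $(E,\sigma)$ belongs to a finite set that depends only on $d$. For each pair in this set we choose a CM type $\Phi$ containing $\sigma$, and an Abelian variety $A_0$ with complex multiplication by $\Oo_E$ of type $\Phi$. We also choose a number field containing $E$ over which $A_0$ and its $\Oo_E$-action are defined, and over which $A_0$ has good reduction everywhere \cite[Theorem 6]{ST}. Let $L$ be the compositum of this field with $k$. Then
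\begin{equation}\label{eq:L}
[L:\Q]\ll_d1,\qquad \ell\ll_d1,\qquad\log|d_L|\ll_d\log2|d_k|.
\end{equation}

\begin{lemma}\label{lem:halftwist}
There is an Abelian variety $A/L$ with $E\subset\End_L(A)_\Q$ such that
\[
\mathrm H_1(A_\C,\Q)\cong V\otimes_E\mathrm H_1(A_{0,\C},\Q)
\]
as Hodge structures with $E$-action, and such that for every $p$
\begin{equation}\label{eq:tate}
V_p(A)\cong V_p\otimes_{E_p}V_p(A_0)
\end{equation}
as $E_p[G_L]$-modules.
\end{lemma}

\begin{proof}
Consider the motive $M=V\otimes_Eh_1(A_0)$ over $L$, for absolute Hodge classes. Because $\sigma\in\Phi$, its Hodge structure has only the types $(-1,0)$ and $(0,-1)$. It is polarizable, so it is the first homology of a complex Abelian variety $A'$.

The isomorphism $M_\C\cong h_1(A')$ is absolute Hodge. So all the conjugates of $A'$ under $\Aut(\C/\Qb)$ are isogenous to $A'$. There are only countably many of them, and hence $A'$ is defined over $\Qb$. Both $A'$ and the isomorphism are then defined over a finite extension $L'/L$.

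It follows that $M$ is a direct summand of $h_1(\Res_{L'/L}A')$ over $L$. The projector onto $M$ and the action of $E$ on $M$ are Hodge classes fixed by $G_L$. They therefore come from $\End_L(\Res_{L'/L}A')_\Q$. We take for $A$ the image of a multiple of the projector.
\end{proof}

Note that $2\dim A=\dim V\le20$. The module $V_p(A_0)$ is free of rank one over $E_p$ and is unramified away from $p$. By \eqref{eq:tate}, the $E_p$-modules $V_p(A)$ and $V_p$ are therefore isomorphic as representations of the inertia group at any prime not dividing $p$.

\begin{lemma}\label{lem:potgood}
The Abelian variety $A$ has potentially good reduction everywhere.
\end{lemma}

\begin{proof}
Suppose that, over an extension of $L$, it has semistable reduction with nonzero toric part at a prime of residue characteristic $q$.

Assume first that $[E:\Q]>2$. The rational cocharacter group of the torus is a nonzero $E$-vector space. By the Raynaud uniformization, every embedding of $E$ then occurs in $\mathrm{Lie}(A)$. But by Lemma \ref{lem:halftwist} only the embeddings in $\Phi\cup\{\overline\sigma\}$ occur, a contradiction.

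Assume now that $E$ is imaginary quadratic. For every $p\ne q$, some element $\gamma$ of inertia acts on $V_p$ as an isometry with $\gamma\ne1$ and $(\gamma-1)^2=0$. The image of $\gamma-1$ is totally isotropic. So $h$ is isotropic at every $p\neq q$, and it is also isotropic at infinity. This means that $-\det h$ is a local norm from $E$ at every place other than $q$. By Hilbert reciprocity and the Hasse norm theorem it is a global norm. Thus $h$ is isotropic, contrary to our assumption.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:good}
There is a constant $c_1=c_1(d)$ such that, if $N>2^{20}$, then $A$ has good reduction at every prime of $L$ of residue characteristic greater than $c_1$.
\end{prop}

\begin{proof}
Using \eqref{eq:L}, we choose $c_1$ larger than $\ell$, than $2^{20}$ and than $1+[L:\Q]\cdot|\mathrm{GL}_{20}(\F_3)|$. Let $\q$ be a prime of $L$ of residue characteristic $q>c_1$. Let $K$ be the completion of the maximal unramified extension of $L_\q$.

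By Lemma \ref{lem:potgood} and \cite[Theorem 2]{ST}, there is a smallest extension $K'/K$ over which $A$ extends to an Abelian scheme $\mathcal A$. It is finite and Galois, and $\Gamma=\Gal(K'/K)$ acts faithfully on the special fibre $\mathcal A_s$. This action commutes with $E$, and it induces the action of inertia on $V_p(A)$ for every $p\ne q$. A finite subgroup of $\mathrm{GL}_{20}(\Z_3)$ injects into $\mathrm{GL}_{20}(\F_3)$. So the absolute ramification index of $K'$ satisfies
\begin{equation}\label{eq:e}
e(K')\le[L:\Q]\cdot|\Gamma|<q-1.
\end{equation}

Suppose that $\gamma\in\Gamma$ is nontrivial, and put $B=(\gamma-1)\mathcal A_s$. The field $E$ acts on the Abelian variety $B$ up to isogeny. Hence, for $p\neq q$, the module $V_p(B)\cong(\gamma-1)V_p$ is free over $E_p$ of rank $r=2\dim B/[E:\Q]$. We have $r\in\{1,2\}$, and we exclude both values.

\medskip
\emph{The case $r=1$.} Here $E$ is its own centralizer in $\End(B)_\Q$, so $\gamma$ acts on $B$ as some $\zeta\in\mu(E)$. Since $\gamma$ has finite order and acts trivially on $\mathcal A_s/B$, it has the same order as $\zeta$. This order is prime to $\ell$. We thus have an orthogonal decomposition
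\[
T_\ell=T_\ell^\gamma\oplus S,
\]
where $\gamma-1$ is invertible on $S$ and on $S^\vee$. The group $S^\vee/S$ is a summand of $D_X[\ell^\infty]$, on which $\gamma$ acts trivially by assumption. Hence $S^\vee=S$.

On the other hand, $S\otimes\Q_\ell$ is free of rank one over $E_\ell$. Its bilinear form is therefore $\tr(\lambda x\overline y)$ for some $\lambda\in(F\otimes\Q_\ell)^\times$. In a $\Z$-basis of $\Oo_E$, the determinant of this form is $\pm\Nm_{F/\Q}(\lambda)^2d_E$. This has odd $\ell$-adic valuation, so $S\otimes\Q_\ell$ contains no unimodular lattice. This is a contradiction.

\medskip
\emph{The case $r=2$.} Here $\gamma-1$ is an isogeny of $\mathcal A_s$. The eigenvalues of $\gamma$ are roots of unity, so for every $p\ne q$
\begin{equation}\label{eq:deg}
0<\det(\gamma-1\mid V_p)=\deg(\gamma-1)\le2^{20}<q.
\end{equation}
By Lemma \ref{lem:divides}(1), the prime-to-$q$ part of $N$ is at most $2^{20}$. Since $N>2^{20}$, we conclude that $q\mid N$.

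We claim that the $G_K$-modules $A[q]$ and $A_0[q]$ have a common Jordan--H\"older factor. Put $\Lambda=\Oo_E\cdot T_q\subset V_q$. By Lemma \ref{lem:divides}(2), some simple $\Oo_E[G_K]$-subquotient $P$ of $\Lambda/q\Lambda$ has a trivial factor as an $\F_q[G_K]$-module. Now $P$ is the sum of the $\Oo_E$-translates of any one of its simple $\F_q[G_K]$-submodules, so it is semisimple and isotypic over $\F_q[G_K]$. Hence $G_K$ acts trivially on $P$, and $P\cong\Oo_E/\mathfrak P$ for a prime $\mathfrak P\mid q$.

By \eqref{eq:tate}, the module $\Lambda\otimes_{\Oo_E\otimes\Z_q}T_q(A_0)$ is a stable lattice in $V_q(A)$. Its reduction has $T_q(A_0)/\mathfrak P$ as a subquotient. The claim follows from the Brauer--Nesbitt theorem.

Let $H$ be a common factor. Taking schematic closures and quotients, we obtain two finite flat models of $H$:
\begin{itemize}
\item a subquotient $\mathcal H$ of $\mathcal A[q]$ over $\Oo_{K'}$, stable under the semilinear action of $\Gamma$;
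\item a group scheme $\mathcal H_0$ over $\Oo_K$, coming from the good model of $A_0$.
\end{itemize}
By \eqref{eq:e} and \cite[Corollaire 3.3.6]{Ra}, the generic fibre functor is fully faithful on finite flat commutative group schemes of $q$-power order over $\Oo_{K'}$. So the identity of $H$ extends to an isomorphism $\mathcal H\cong\mathcal H_0\otimes\Oo_{K'}$. It is $\Gamma$-equivariant, because it is so on the generic fibre.

The extension $K'/K$ is totally ramified. Therefore $\Gamma$ acts trivially on the special fibre of $\mathcal H_0\otimes\Oo_{K'}$, and $\gamma-1$ kills $\mathcal H_s$. But by \eqref{eq:deg}, the characteristic polynomial of $\gamma-1$ has constant term prime to $q$. So $\gamma-1$ has an inverse on $\mathcal A_s[q]$ which is a polynomial in $\gamma$, and it is invertible on $\mathcal H_s$. This forces $\mathcal H_s=0$, a contradiction.

\medskip
We conclude that $\Gamma$ is trivial, so $A$ has good reduction at $\q$.
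\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{thm:main}}
We keep the notation of Section \ref{sec:reduction}, and we may assume that $N>2^{20}$. Let $\q$ be a prime of $L$ of residue characteristic $q>c_1$. Both $A$ and $A_0$ have good reduction at $\q$. Let $\pi$ and $\pi_0$ be the Frobenius endomorphisms of their reductions.

Since $\pi_0$ commutes with $E$, it lies in $\Oo_E$, and so it also acts on $V_p(A)$. By \eqref{eq:tate}, for $p\ne q$ we have
\[
\det(\Frob_\q-1\mid V_p)=\frac{n_\q}{\Nm_{E/\Q}(\pi_0)^2},\qquad n_\q=\det(\pi-\pi_0\mid V_p(A)).
\]
The denominator is a power of $q$. The number $n_\q$ is an integer independent of $p$, because $\pi-\pi_0$ is a rational endomorphism of the reduction which is integral over $\Z$. By the Weil bounds and Lemma \ref{lem:divides}(1),
\begin{equation}\label{eq:nq}
|n_\q|\le2^{20}\Nm(\q)^{10},\quad\text{and the prime-to-$q$ part of $N$ divides $n_\q$.}
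\end{equation}
It remains to find small primes with $n_\q\ne0$.

\begin{lemma}\label{lem:smallprime}
Let $a$ be a positive squarefree integer divisible by all primes up to $c_1$. There is a prime $\q\nmid a$ of $L$ with $n_\q\ne0$ and $\log\Nm(\q)\ll_d\log(a|d_k|)$. Under the generalized Riemann hypothesis one can take $\Nm(\q)\ll_d(\log a|d_k|)^2$.
\end{lemma}

\begin{proof}
Let $R\subset\End(\bigwedge^\bullet T_2)$ be the $\Z_2$-algebra spanned by $G_L$. Its rank is bounded by an absolute constant. The function $\tau\mapsto\det(\tau-1\mid V_2)$ is an alternating sum of traces on exterior powers, so it extends to a linear form on $R$. This form is nonzero by \eqref{eq:nonzero}.

Let $M/L$ be the Galois extension cut out by $G_L\to(R/2R)^\times$. Its degree is bounded. By Proposition \ref{prop:good} and \eqref{eq:tate}, it is unramified away from $a$. Suppose that $\Sigma$ is a set of primes not dividing $a$ whose Frobenius classes cover $\Gal(M/L)$. Then the Frobenius elements above $\Sigma$ span $R/2R$, and so they span $R$ by Nakayama's lemma. Hence $n_\q\ne0$ for some $\q\in\Sigma$.

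To construct $\Sigma$, let $b$ be the smallest prime greater than $[L:\Q]$, and put $M'=M(\mu_b,a^{1/b})$. The extension $M'/L$ is Galois, of degree bounded in terms of $d$. It is ramified at every prime dividing $a$ and unramified away from $ab$. By \eqref{eq:L} and the usual bound for the different, $\log|d_{M'}|\ll_d\log(a|d_k|)$.

By \cite[Theorem 1.1]{LMO}, every conjugacy class of $\Gal(M'/L)$ is the Frobenius class of a prime that is unramified in $M'$ and has norm at most $2|d_{M'}|^{C}$, with $C$ absolute. Under the generalized Riemann hypothesis the bound is $C(\log|d_{M'}|)^2$, see \cite[Th\'eor\`eme 5]{Se}. These primes do not divide $a$, and we take them as $\Sigma$.
\end{proof}

Let $a_0$ be the product of the primes up to $c_1$. The lemma with $a=a_0$ gives a prime $\q_1$, of residue characteristic $q_1$. With $a=a_0q_1$ it gives a prime $\q_2$ of different residue characteristic. By \eqref{eq:nq}, the integer $N$ divides $n_{\q_1}n_{\q_2}\ne0$, so
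\[
N\le2^{40}\big(\Nm(\q_1)\Nm(\q_2)\big)^{10}.
\]
Unconditionally we have $\log\Nm(\q_i)\ll_d\log2|d_k|$ for $i=1,2$. Under the generalized Riemann hypothesis we have $\Nm(\q_i)\ll_d(\log2|d_k|)^2$. Both assertions of Theorem \ref{thm:main} follow. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $G_k$ acts trivially on $\NS(\Xb)$, then $|D_X^{G_k}|=|\disc\NS(\Xb)|$. There are only finitely many lattices of bounded rank and discriminant, which gives (1).

For (2), the kernel of $\Br(X)/\Br(k)\to\Br(\Xb)^{G_k}$ injects into $\mathrm H^1(k,\NS(\Xb))$. The order of this group is bounded by an absolute constant, because $\mathrm{GL}_\rho(\Z)$ has finitely many conjugacy classes of finite subgroups for each $\rho\le20$. Theorem \ref{thm:main} bounds the order of $\Br(\Xb)^{G_k}$.
\end{proof}

\subsection{A family with bounded Brauer groups}
We finish with the proof of Theorem \ref{thm:family}.

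\subsubsection{The lattices}
Let $\mathcal B$ be the quaternion algebra over $\Q$ of discriminant $6$, and let $E=\Q(\sqrt{-19})$. The primes $2$ and $3$ are inert in $E$, so $\Oo_E$ embeds into a maximal order $\Oo_{\mathcal B}$. Put
\[
T=\big(\Oo_{\mathcal B},\ \mathrm{trd}(x\overline y)\big).
\]
This is an even lattice of signature $(2,2)$ and discriminant $36$. Left multiplication makes $T_\Q$ a Hermitian plane over $E$. It is anisotropic because $\mathcal B$ is a division algebra.

The discriminant form of $T$ is the sum of the anisotropic planes over $\F_2$ and $\F_3$. These are the discriminant forms of $D_4$ and of $A_2^{\oplus2}$, and each is isomorphic to its negative. By \cite[\S1.6]{Ni}, the lattice $T$ embeds primitively into the K3 lattice with orthogonal complement
\[
P=\mathrm U\oplus E_8\oplus D_4\oplus A_2^{\oplus2},
\]
where $\mathrm U$ is the hyperbolic plane and the root lattices are negative definite. The orthogonal group of the discriminant form is the product of $S_3$ and the dihedral group of order $8$. All its elements are induced by automorphisms of the Dynkin diagram $D_4+2A_2$. Hence every isometry of $T$ extends to an isometry of the K3 lattice which is the identity on $\mathrm U$.

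\subsubsection{The family}
The periods in $T_\C$ on which $E$ acts through a fixed embedding form a disc $\Delta$. The units of norm one in $\Oo_{\mathcal B}$ act on $T$ by right multiplication and preserve $\Delta$. The quotient is the Shimura curve of discriminant $6$, which has genus zero.

Let $\mathcal M$ be the stack of Weierstrass models of elliptic K3 surfaces with a section. By the Torelli theorem and the surjectivity of the period map, its coarse space is the arithmetic quotient attached to $\mathrm U^\perp$. Since the isometries of $T$ extend, the Shimura curve maps to this space. The map is algebraic and non-constant, so its image is a rational curve $C$. The curve $C$ is defined over $\Qb$, because it contains infinitely many CM points.

The objects of $\mathcal M$ have finite automorphism groups. So the fibre of $\mathcal M$ over the generic point of $C$ has as residual gerbe a finite \'etale gerbe over $\Qb(C)=\Qb(u)$. The absolute Galois group of this field is projective, and hence the gerbe has a section. We obtain an elliptic K3 surface over $\Qb(u)$. It spreads out to a non-isotrivial family $\mathcal X\to U\subset\mathbb P^1_{k_0}$ over some number field $k_0$, all of whose fibres have periods in $\Delta$.

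\subsubsection{The bound}
Let $k\supset k_0$ be a number field and let $u\in U(k)$. The Mumford--Tate group of the fibre $\mathcal X_u$ is a connected reductive subgroup of the unitary group of $T_\Q$, and the determinant is nontrivial on it. So it is either a torus or the whole unitary group.

In the first case $\mathcal X_u$ has complex multiplication. This happens for only finitely many $u\in U(k)$, since a Shimura curve has finitely many CM points of bounded degree. For each of them $\Br(\mathcal X_u)/\Br(k)$ is finite by \cite{SZ}.

In the second case $\mathcal X_u$ has transcendental lattice $T$ and endomorphism field $E$. It is therefore anisotropic, of unitary type and of rank two. The prime $19$ is rigidifying for $E$ and does not divide $36$. Corollary \ref{cor:main}(2) now bounds $|\Br(\mathcal X_u)/\Br(k)|$ independently of $u$. This proves Theorem \ref{thm:family}. \qed

\end{document}
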